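\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\az}{\mathcal{A}^{\mathbb{Z}}}
\newcommand{\an}{\mathcal{A}^{\mathbb{N}}}
\newcommand{\s}{\sigma}
\newcommand{\La}{\mathfrak{L}}
\newcommand{\Ra}{\mathfrak{R}}
\newcommand{\Ca}{\mathfrak{C}}
\newcommand{\Pa}{\mathfrak{P}}
\newcommand{\Fa}{\mathfrak{F}}
\newcommand{\Oa}{\mathfrak{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}

\newcounter{claimcount}
\newcommand{\Claim}[1]{\refstepcounter{claimcount}\par\medskip\noindent
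{\sc Claim \theclaimcount: }{\sl #1}\par\smallskip\noindent{\em Proof: }}
\newcommand{\eclaim}{\hfill$\Diamond$\par}

\title{Measure rigidity for\\ positively expansive cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be any positively expansive cellular automaton, with no algebraic structure assumed. We prove a
dichotomy for the measures which are invariant and ergodic under the joint action of $F$ and the shift.
Either the measure is the average of the Parry measures of finitely many sofic shifts permuted by $F$, or
two opposite half-lines, however far apart, determine a common nonatomic random variable. In particular,
every $\alpha$-mixing invariant measure is the Parry measure of a sofic shift, is finitely dependent, and
has entropy the logarithm of an integer. It is the uniform Bernoulli measure if it has full support, or if
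it has positive entropy and there are only two letters. These results apply to every nontrivial
bipermutative cellular automaton, and have a counterpart for every expansive invertible one-sided
cellular automaton. They follow from a Markov property which holds for all invariant measures.
\end{abstract}

\section{Introduction}

A cellular automaton (CA) $F$ and the shift $\s$ generate an action of $\N\times\Z$. Describing the
invariant measures of this action is the symbolic form of Furstenberg's problem on multiplication by $2$
and $3$ on the circle \cite{Fu}. On the circle, Lyons \cite{Ly} characterized Lebesgue measure by
completely positive entropy, and Rudolph \cite{Ru} by ergodicity and positive entropy. For CA the problem
is largely open \cite{Boyle,KT,Tal}.

The known classification theorems are for CA which are endomorphisms or affine maps of a compact
Abelian group \cite{HMM,Pi,Ei05,Sa}. Their proofs show that the measure is invariant under many
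translations. Sablik \cite{Sa} proposed extending the theory to expansive CA, and treated some affine
examples. A general expansive CA has no translations, and it is not clear what should take the place of
the Haar measures of subgroups. We show that their place is taken by the Parry measures of sofic shifts,
and we characterize these among all invariant measures.

We first fix the terminology. Let $\A$ be a finite alphabet and let $\s(x)_i=x_{i+1}$ on $\az$. A {\em
subshift} is a nonempty closed set $X\subset\az$ with $\s(X)=X$. A {\em CA} on $X$ is a map $F:X\to X$
given by a local rule, $F(x)_i=\overline F(x_{[i-r,i+r]})$, where $r\geq1$. It is {\em positively
expansive} if there is $e\geq r$ such that every $x\in X$ is determined by the sequence
$(F^t(x)_{[-e,e]})_{t\geq0}$. A CA on $\az$ is {\em bipermutative} with neighborhood $[a,b]$ if $F(x)_0$
depends only on $x_{[a,b]}$ and is a bijective function of each of $x_a$ and $x_b$ when the other letters
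are fixed. It is {\em nontrivial} if $a<b$.

Measures are Borel probability measures. Without qualification, {\em invariant} and {\em ergodic} refer
to the joint action of $F$ and $\s$. A measure is {\em totally ergodic} if it is ergodic for every $\s^n$,
$n\geq1$. The uniform Bernoulli measure is denoted by $\lambda$. The model result in the algebraic case
is due to Host, Maass and Mart\'{\i}nez.

\begin{theorem}[\cite{HMM}]\label{HMM}
Let $\A=\Z/p\Z$ with $p$ prime, and let $F$ be an affine bipermutative CA with neighborhood $[0,1]$. If
$\mu$ is invariant, ergodic for $\s$ and of positive entropy, then $\mu=\lambda$.
\end{theorem}

Pivato \cite{Pi} and Sablik \cite{Sa} obtained versions of it for bipermutative endomorphisms of Abelian
group shifts. Without algebra, the closest earlier results are the next two.

\begin{theorem}[\cite{Pi}]\label{Piv}
Let $F$ be a bipermutative CA with neighborhood $[0,1]$. If $\mu$ is invariant and ergodic for $\s$, then
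$F$ is $\mu$-almost everywhere $K$-to-one for some integer $K$, and $h_\mu(F)=\log K$.
\end{theorem}

\begin{theorem}[\cite{KT}]\label{KT}
For a positively expansive CA on $\az$, the only invariant Gibbs measure is $\lambda$.
\end{theorem}

Theorem~\ref{Piv}, recently refined by Tal \cite{Tal}, constrains the measure but does not identify it.
Theorem~\ref{KT}, which Kari and Taati prove for all strongly transitive CA, assumes that the measure
comes from a potential.

To state our results, recall that an {\em irreducible sofic shift} $Y$ is the set of label sequences of
the bi-infinite paths in a finite strongly connected labeled graph. It has a unique measure of maximal
entropy $\lambda_Y$, its {\em Parry measure}. This measure has support $Y$ and is a letter-to-letter image
of a finite stationary Markov chain \cite{Pa,We}. We call {\em Parry cycle} a measure
$$\frac1\ell\big(\lambda_Y+\lambda_{F(Y)}+\dots+\lambda_{F^{\ell-1}(Y)}\big),$$
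where $Y\subset X$ is an irreducible sofic shift with $F^\ell(Y)=Y$. A positively expansive CA preserves
entropy, so its Parry cycles are invariant and ergodic.

Let $\mu$ be an invariant measure. All sigma-algebras are completed, and relations between measurable sets
hold modulo null sets. Let $\La_b$ be generated by $(x_i)_{i\leq b}$ and $\Ra_a$ by $(x_i)_{i\geq a}$. For
$m\in\Z$ put
$$\Ca_m=\La_{-m}\cap\Ra_m .$$
An event belongs to $\Ca_m$ when it can be read on each of the two half-lines. This is their common
information in the sense of G\'acs and K\"orner \cite{GK}. We write $H_n(\mu)$ for the entropy of the word
$x_{[1,n]}$. Finally, let $(x^t)_{t\in\Z}$ be the stationary process such that $x^t$ has law $\mu$ and
$x^{t+1}=F(x^t)$. Its {\em trace} is the process $c_t=x^t_{[-e,e]}$. Let $\Pa_t$ be generated by
$(c_s)_{s\leq t}$ and $\Fa_t$ by $(c_s)_{s\geq t}$. Our main result is the following.

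\medskip\noindent{\bf Theorem \ref{main}. }{\em Let $F$ be a positively expansive CA on a subshift and let
$\mu$ be an ergodic invariant measure. The following are equivalent:
\begin{enumerate}
\item $\mu$ is a Parry cycle;
\item $H_n(\mu)-n\,h_\mu(\s)$ is bounded;
\item $\Ca_m$ has an atom for some $m\geq0$;
\item $\Pa_0\cap\Fa_m$ has an atom for some $m\geq0$.
\end{enumerate}}

Condition (3) holds under a very weak form of the usual mixing assumptions. Rosenblatt's coefficient
$$\alpha_\mu(m)=\sup\big\{|\mu(E\cap E')-\mu(E)\mu(E')| : E\in\La_{-m},\ E'\in\Ra_m\big\}$$
is always at most $1/4$, and $\mu$ is {\em $\alpha$-mixing} if it tends to $0$. If $\Ca_m$ has no atom, it
contains an event of measure $1/2$, so $\alpha_\mu(m)=1/4$. Thus $\mu$ is a Parry cycle as soon as
$\alpha_\mu(m)<1/4$ for a single $m$. A stationary process is {\em finitely dependent} if its coefficient
vanishes for some $m$.

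\medskip\noindent{\bf Theorem \ref{findep}. }{\em Suppose that $\mu$ satisfies the conditions of
Theorem~\ref{main} and is totally ergodic. Then $\mu$ and its trace are finitely dependent, and
$h_\mu(\s)$ and $h_\mu(F)$ are logarithms of integers.}

\medskip For example, let $F$ be any positively expansive or nontrivial bipermutative CA on
$\{0,1\}^{\Z}$, of any radius. Then $\lambda$ is its only $\alpha$-mixing invariant measure of positive
entropy (Corollary~\ref{uniform}). For algebraic CA, Theorem~\ref{HMM} and its extensions need no
assumption such as (3), so they are not consequences of our results. This point is discussed in
Section~\ref{weak}.

In Section 2 we prove an entropy formula valid for every invariant measure. It shows that, for an integer
$\rho$ depending only on $F$, the sigma-algebras $\La_\rho$ and $\Ra_{-\rho}$ are conditionally independent
given their intersection. This replaces invariance under translations. Its role is comparable to that of
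the product structure of Einsiedler and Katok \cite{EK} in homogeneous dynamics. Section 3 contains the
proofs of the two theorems, and Section 4 examines their assumptions. In Section 5 we deduce
characterizations of $\lambda$, and show that invariant subshifts with specification are sofic. Section 6
treats all expansive invertible one-sided CA, the class whose study was begun in \cite{Sa}.

\section{Entropy formulas for positively expansive CA}

In Sections 2 and 3, $F$ is a positively expansive CA on a subshift $X$, with $r$ and $e$ as above. Its
powers are positively expansive too. Put $c(x)=x_{[-e,e]}$ and define the {\em column}
$$\kappa_n(x)=\big(c(x),c(Fx),\dots,c(F^nx)\big).$$
By compactness there is $\tau\geq1$ such that $\kappa_\tau(x)$ determines $x_{[-e-1,e+1]}$ for all
$x\in X$. We set $\rho=e+r\tau$.

\begin{lemma}\label{code}
Let $m\geq0$, $n\geq m\tau$, $x\in X$ and $y=F^nx$.
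\begin{itemize}
\item[(a)] $\kappa_{n+\tau}(x)$ determines $\kappa_n(\s x)$ and $\kappa_n(\s^{-1}x)$, and $\kappa_n(x)$
determines $x_{[-m,m]}$.
\item[(b)] $\kappa_n(x)$ and $y_{[-\rho,\rho]}$ determine $\kappa_n(\s x)$ and $\kappa_n(\s^{-1}x)$.
\item[(c)] $\kappa_n(x)$ and $y_{(-\infty,\rho]}$ determine $x_{(-\infty,m]}$. Likewise, $\kappa_n(x)$ and
$y_{[-\rho,\infty)}$ determine $x_{[-m,\infty)}$.
\end{itemize}
\end{lemma}
\begin{proof}
The first part of (a) is the definition of $\tau$ applied to $x,Fx,\dots,F^nx$. The second follows by
using the first $m$ times. Since $y_{[-\rho,\rho]}$ determines $c(Fy),\dots,c(F^\tau y)$, (b) follows from
(a). By induction from (b), $\kappa_n(x)$ and $y_{(-\infty,\rho]}$ determine $\kappa_n(\s^{-i}x)$ for all
$i\geq0$, hence $x_{(-\infty,0]}$. Together with (a) this gives the first half of (c). The other half is
symmetric.
\end{proof}

We note three consequences. The map $\kappa_n$ is injective on each fiber of $F^n$, so these fibers are
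finite. Every cylinder is a union of sets $\{\kappa_n=w\}$ when $n$ is large. Finally,
$h_{F\nu}(\s)=h_\nu(\s)$ for every $\s$-invariant measure $\nu$ on $X$, because $\kappa_1(x)$ and
$F(x)_{[-\rho,l+\rho]}$ determine $x_{[0,l]}$.

For the rest of this section $\mu$ is any invariant measure. Let $\mu_{n,y}$ be the conditional law of $x$
given $F^nx=y$, and let $\theta_n(y)$ be the law of $\kappa_n$ under $\mu_{n,y}$. The {\em transfer
operator} $\T f(y)=\int f\,d\mu_{1,y}$ is characterized by
$$\int \T f\cdot g\,d\mu=\int f\cdot(g\circ F)\,d\mu .$$
It is a contraction of $L^1(\mu)$ which commutes with composition by $\s$. Moreover $\T(f\circ F)=f$ and
$\T^nf(y)=\int f\,d\mu_{n,y}$.

We shall use the following standard fact. If a random variable with finitely many values has the same
conditional entropy given two nested sigma-algebras, then it has the same conditional law given either of
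them. The next lemma is a form of Ledrappier's invariance principle \cite{Le} for finite fibers.

\begin{lemma}\label{invprinc}
For every $n\geq0$, the map $\theta_n$ is measurable with respect to
$\Ca_{-\rho}=\La_\rho\cap\Ra_{-\rho}$.
\end{lemma}
\begin{proof}
Let $x$ have law $\mu$, let $y=F^nx$ and let $j\geq0$. By Lemma~\ref{code}(b), the columns $\kappa_n(x)$
and $\kappa_n(\s^jx)$ determine each other once $y_{(-\infty,\rho+j]}$ is known. Using also the
$\s$-invariance of $\mu$, we get
$$H\big(\kappa_n(x)\mid y_{(-\infty,\rho+j]}\big)=H\big(\kappa_n(\s^jx)\mid y_{(-\infty,\rho+j]}\big)
=H\big(\kappa_n(x)\mid y_{(-\infty,\rho]}\big).$$
As $j\to\infty$ the left side tends to $H(\kappa_n(x)\mid y)$. So $\theta_n(y)$ is almost surely a function
of $y_{(-\infty,\rho]}$. As $y$ has law $\mu$, the map $\theta_n$ is $\La_\rho$-measurable. The argument for
$\Ra_{-\rho}$ is symmetric.
\end{proof}

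Since $\rho$ does not depend on $n$, the transfer operator moves the two half-lines apart.

\begin{lemma}\label{apart}
Let $j\in\Z$, $m\geq0$ and $n\geq m\tau$. Then $\T^n$ maps $L^\infty(\Ca_j)$ into
$L^\infty(\Ca_{j+m-\rho})$.
\end{lemma}
\begin{proof}
Let $f\in L^\infty(\La_m)$. By Lemma~\ref{code}(c), $f(x)=g(\kappa_n(x),(F^nx)_{(-\infty,\rho]})$ almost
everywhere, for some bounded Borel function $g$. Hence
$$\T^nf(y)=\sum_w\theta_n(y)(w)\,g(w,y_{(-\infty,\rho]}),$$
which is $\La_\rho$-measurable by Lemma~\ref{invprinc}. After a shift, $\T^n$ maps $L^\infty(\La_{-j})$ into
$L^\infty(\La_{-j-m+\rho})$. In the same way it maps $L^\infty(\Ra_j)$ into $L^\infty(\Ra_{j+m-\rho})$.
\end{proof}

The sigma-algebras $\Ca_m$ decrease with $m$, and we put $\Pi=\bigcap_m\Ca_m$. Directly from the definition,
\begin{equation}\label{incl}
\s^{\pm1}\Ca_{m+1}\subset\Ca_m\qquad\text{and}\qquad F^{-1}\Ca_{m+r}\subset\Ca_m .
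\end{equation}
So $\s^{-1}\Pi=\Pi$ and $F^{-1}\Pi\subset\Pi$. A set which is invariant under some $\s^q$, $q\geq1$, belongs
to $\Pi$: approximate it by a finite union of cylinders, and shift the approximation far to the left or to
the right.

We define the {\em state} of $y$ as
$$Z(y)=\big(y_{[-\rho,\rho]},(\theta_n(y))_{n\geq0}\big),$$
and we put $Z_i=Z\circ\s^i$. The state takes its values in a compact metrizable space, and it is
$\Ca_{-\rho}$-measurable by Lemma~\ref{invprinc}. Therefore $(Z_i)_{i\leq j}$ generates $\La_{j+\rho}$, and
$(Z_i)_{i\geq j}$ generates $\Ra_{j-\rho}$. By Lemma~\ref{code}(b), $\theta_n(\s^{\pm1}y)$ is the image of
$\theta_n(y)$ under a map which depends only on $y_{[-\rho,\rho]}$. Consequently
\begin{equation}\label{resolve}
Z_1\text{ is a function of }(Z_0,y_{\rho+1}),\qquad Z_{-1}\text{ is a function of }(Z_0,y_{-\rho-1}).
\end{equation}

\begin{theorem}\label{markov}
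For every invariant measure $\mu$ one has $h_\mu(\s)=H(y_{\rho+1}\mid Z(y))$, and $(Z_i)_{i\in\Z}$ is a
Markov chain. For $j\geq0$, the sigma-algebra $\Ca_{-\rho-j}$ is generated by $Z_{-j},\dots,Z_j$.
\end{theorem}
\begin{proof}
Since $Z$ is $\La_\rho$-measurable, $H(y_{\rho+1}\mid Z)\geq H(y_{\rho+1}\mid\La_\rho)=h_\mu(\s)$. For the
opposite inequality we replace the process of states and columns by a Markov chain, and compare the
entropies of its top and bottom rows.

Fix $m\geq1$ and put $n=m\tau$. Let $x$ have law $\mu$, let $y=F^nx$, and let $U(x)=(Z(y),\kappa_n(x))$.
Let $\widehat U_i=(\widehat Z_i,\widehat\kappa_i)$, $i\in\Z$, be the stationary Markov chain in which
$(\widehat U_i,\widehat U_{i+1})$ has the law of $(U(x),U(\s x))$. Any relation which holds almost surely
between $U(x)$ and $U(\s x)$ holds almost surely between $\widehat U_i$ and $\widehat U_{i+1}$.

For $0\leq t\leq n$, let $\widehat x^{\,t}_i$ be the central letter of the word of index $t$ in
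$\widehat\kappa_i$. Adjacent columns overlap consistently, so this word is $\widehat x^{\,t}_{[i-e,i+e]}$.
For the same reason, the first component of $\widehat Z_i$ is $\widehat x^{\,n}_{[i-\rho,i+\rho]}$. Since
$e\geq r$, the relation $\widehat x^{\,t+1}_i=\overline F(\widehat x^{\,t}_{[i-r,i+r]})$ involves a single
column, so it holds for $0\leq t<n$. Thus the stationary process $\widehat y=\widehat x^{\,n}$ is a factor
of $\widehat x=\widehat x^{\,0}$, and their entropies satisfy
\begin{equation}\label{e1}
h(\widehat y)\leq h(\widehat x).
\end{equation}

For $t\leq n-\tau$, the word of index $t$ in $\widehat\kappa_{i+1}$ is computed from the words of indices
$t,\dots,t+\tau$ in $\widehat\kappa_i$ by the rule of Lemma~\ref{code}(a). Applying this rule $m$ times, we
see that $\widehat x_{[0,m]}$ is the same function of $\widehat\kappa_0$ as $x_{[0,m]}$ is of
$\kappa_n(x)$. These two words therefore have the same law, and
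\begin{equation}\label{e2}
h(\widehat x)\leq \frac{H_{m+1}(\mu)}{m+1}.
\end{equation}

On the other hand, $\widehat y_{(-\infty,\rho]}$ is a function of $(\widehat U_i)_{i\leq0}$, and
$\widehat y_{\rho+1}$ is a function of $\widehat U_1$. The Markov property of $\widehat U$ gives
\begin{equation}\label{e3}
h(\widehat y)\geq H(\widehat y_{\rho+1}\mid\widehat U_0)=H\big(y_{\rho+1}\mid Z(y),\kappa_n(x)\big)
=H\big(y_{\rho+1}\mid Z(y)\big).
\end{equation}
The last equality holds because the conditional law of $\kappa_n(x)$ given $y$ is a component of $Z(y)$,
so that $\kappa_n(x)$ and $y$ are conditionally independent given $Z(y)$. Combining (\ref{e1}), (\ref{e2})
and (\ref{e3}), and letting $m\to\infty$, we obtain the entropy formula.

It follows that the conditional law of $y_{\rho+1}$ given $\La_\rho$ depends only on $Z_0$. By
(\ref{resolve}), so does the conditional law of $Z_1$ given $(Z_i)_{i\leq0}$. Hence $(Z_i)$ is a Markov
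chain. In particular $\La_{\rho+j}$ and $\Ra_{-\rho-j}$ are conditionally independent given
$Z_{-j},\dots,Z_j$. An event in their intersection is conditionally independent of itself, so it is
measurable with respect to $Z_{-j},\dots,Z_j$. Conversely, these variables are measurable with respect to
both sigma-algebras.
\end{proof}

The state can also be read on the past of the trace. Write $Z^t=Z(x^t)$ and $t_0=(\rho+r)\tau$. By positive
expansivity, $\Fa_t$ is the sigma-algebra generated by $x^t$.

\begin{prop}\label{past}
For every invariant measure $\mu$, the following hold.
\begin{itemize}
\item[(a)] $\Pa_0$ and $\Fa_0$ are conditionally independent given $Z^0$.
\item[(b)] $Z^0$ is $\Pa_{t_0}$-measurable.
\item[(c)] If $k\geq0$ and $E\in\Ca_{rk}$, then the event $\{x^k\in E\}$ belongs to $\Pa_{t_0}\cap\Fa_k$.
\end{itemize}
\end{prop}
\begin{proof}
Proof of (a): The conditional law of $(c_{-n},\dots,c_0)$ given $x^0$ is $\theta_n(x^0)$, which is a
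component of $Z^0$.

Proof of (b): By (\ref{incl}), $Z\circ F$ is $\Ca_{-\rho-r}$-measurable. By Theorem~\ref{markov} and
(\ref{resolve}), $Z^1$ is then a function of $Z^0$ and $x^0_{[-\rho-r,\rho+r]}$. By Lemma~\ref{code}(a), it
is a function of $Z^0$ and $c_0,\dots,c_{t_0}$. Put
$$\gamma_t=H(c_{t+1}\mid\Pa_t)-H(c_{t+1}\mid\Pa_t,Z^0)\geq0 .$$
For $t\geq t_0$ we obtain, using stationarity,
$$\gamma_t\geq H(c_{t+1}\mid\Pa_t)-H(c_{t+1}\mid\Pa_t,Z^1)=\gamma_{t-1}.$$

Let $l=\rho+rn$. The sum $\gamma_0+\dots+\gamma_{n-1}$ is the mutual information of $(c_1,\dots,c_n)$ and
$Z^0$ given $\Pa_0$, and $(c_1,\dots,c_n)$ is a function of $x^0_{[-l,l]}$. By (a), the sum is therefore at
most
$$H(x^0_{[-l,l]}\mid\Pa_0)-H(x^0_{[-l,l]}\mid\Pa_0,Z^0)\leq H_{2l+1}(\mu)-H(x_{[-l,l]}\mid Z).$$
Since $Z$ is measurable with respect to both $\Ra_{-\rho}$ and $\La_\rho$, the chain rule gives
$$H(x_{[-l,l]}\mid Z)\geq H(x_{[-l,-\rho)}\mid\Ra_{-\rho})+H(x_{(\rho,l]}\mid\La_\rho)
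=2(l-\rho)\,h_\mu(\s).$$
So $\gamma_0+\dots+\gamma_{n-1}=o(n)$. As $\gamma_t$ is nondecreasing for $t\geq t_0$, it vanishes for all
$t\geq t_0$. This means that $Z^0$ is conditionally independent of the whole trace given $\Pa_{t_0}$. But
$Z^0$ is a function of the trace, so it is $\Pa_{t_0}$-measurable.

Proof of (c): The event belongs to $\Fa_k$ and is equal to $\{x^0\in F^{-k}E\}$. By (\ref{incl}),
$F^{-k}E\in\Ca_0\subset\Ca_{-\rho}$, and $\Ca_{-\rho}$ is generated by $Z$. Now apply (b).
\end{proof}

We deduce a version, for positively expansive CA, of the uniformity results of \cite{Pi,Tal}. The idea of
using the invariance of the conditional masses goes back to \cite{Ru,HMM}.

\begin{cor}\label{quant}
For every invariant measure $\mu$, every $n$ and almost every $y$, the measure $\mu_{n,y}$ is uniform on its
support. If $\mu$ is ergodic for $\s$, there is an integer $K\geq1$ such that this support has $K^n$ points,
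and $h_\mu(F)=\log K$.
\end{cor}
\begin{proof}
The function $\eta_n(x)=\mu_{n,F^nx}(\{x\})$ is $\s$-invariant, hence $\Pi$-measurable. By
Proposition~\ref{past}(c) and stationarity, $\eta_n(x^0)$ is measurable with respect to $\bigcap_t\Pa_t$.
For a stationary process on a finite alphabet the two one-sided tails coincide, both being the Pinsker
algebra \cite{RS}. So $\eta_n(x^0)$ is $\Fa_n$-measurable. In other words $\eta_n(x)$ depends only on
$F^nx$, which is the first assertion.

If $\mu$ is ergodic for $\s$, then $\eta_1$ is a constant $1/K$. The formula
$\mu_{n+1,y}=\int\mu_{n,x}\,d\mu_{1,y}(x)$ gives the size of the supports. Since $c$ is a one-sided generator
for $F$, we have $h_\mu(F)=H(c(x)\mid Fx)=\log K$.
\end{proof}

\section{Proofs of the main theorems}

We say that an invariant measure has {\em finitely many states} if $Z$ takes finitely many values outside
a null set. We first show that one atom in one $\Ca_m$ forces this.

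\begin{prop}\label{finite}
Let $\mu$ be an ergodic invariant measure. If $\Ca_m$ has an atom for some $m\geq0$, then $\mu$ has finitely
many states.
\end{prop}
\begin{proof}
Let $p_n(y)$ be the law of $Z$ under $\mu_{n,y}$. It has finite support. For $j\geq0$ put
$n_j=(j+2\rho)\tau$. By Lemma~\ref{apart}, applied to the functions of $Z$, the map $p_n$ is
$\Ca_j$-measurable for $n\geq n_j$. It is thus constant on each atom of $\Ca_j$. This gives the following
property.
\begin{itemize}
\item[$(*)$] Let $B$ be an atom of $\Ca_j$, let $E\subset B$ have positive measure, and let $n\geq n_j$. Then
the law of $Z$ under $\mu(\,\cdot\mid F^{-n}E)$ has finite support and does not depend on $E$.
\end{itemize}
By Theorem~\ref{markov}, each $\Ca_j$ with $j\geq0$ is contained in the sigma-algebra generated by $Z$.

\Claim{$Z$ takes countably many values outside a null set.}
Let $D$ be the union of the sets $\{Z=z\}$ which have positive measure. By $(*)$ and the hypothesis,
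$\mu(D)>0$. By (\ref{resolve}), $Z\circ\s$ takes finitely many values on each of these sets, so
$D\subset\s^{-1}D$. Each of them also lies in an atom of $\Ca_0$, so $(*)$ gives $F^{-n}D\subset D$ for all
$n\geq n_0$. These inclusions are equalities because $\mu$ is invariant. In particular
$F^{-1}D=F^{-1}F^{-n_0}D=D$. By ergodicity $\mu(D)=1$.
\eclaim

\medskip Let $\St$ be the countable set of states of positive measure. The atoms of $\Ca_j$ define an
equivalence relation on $\St$. These relations increase with $j$, and the classes of their union are the
atoms of $\Pi$. Hence finitely many states which lie in one atom of $\Pi$ lie in one atom of $\Ca_j$ when
$j$ is large.

\Claim{$\Pi$ has finitely many atoms, and they are permuted by $F$ and by $\s$.}
Since $F^{-1}\Pi\subset\Pi$, the map $F$ induces a measure-preserving map on the countable set of atoms of
$\Pi$. By Poincar\'e recurrence every atom is periodic. So the induced map is a permutation, and it
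preserves the mass of each atom. The same holds for $\s$. The union of the atoms of a given mass is
therefore invariant. By ergodicity all atoms have the same mass.
\eclaim

\Claim{If $q\geq1$ and $F^{-q}W=W$, then $W\in\Pi$.}
We have $\T^{kq}\mathbf 1_W=\mathbf 1_W$ for all $k$. If $g$ depends on finitely many coordinates, then
$\|\mathbf 1_W-\T^{kq}g\|_1\leq\|\mathbf 1_W-g\|_1$. For any $j$, Lemma~\ref{apart} shows that $\T^{kq}g$ is
$\Ca_j$-measurable when $k$ is large. So $\mathbf 1_W$ lies in the closed subspace $L^1(\Ca_j)$.
\eclaim

\Claim{Each atom $B$ of $\Pi$ contains finitely many states.}
By Claim 2 we can choose $q\geq n_0$ with $F^{-q}B=B$. Let $E=\{Z=z\}\subset B$ with $z\in\St$. By $(*)$,
$Z$ takes finitely many values on $F^{-q}E\subset B$. So $E$ and $F^{-q}E$ lie in the same atom of some
$\Ca_j$. Choose $k_0$ with $k_0q\geq n_j$. By $(*)$, for $k\geq k_0$ the state has the same finitely
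supported law given $F^{-kq}E$ as given $F^{-(k+1)q}E$. Hence $Z$ takes finitely many values on
$$W=\bigcup_{k\geq k_0}F^{-kq}E\subset B .$$
Since $F^{-q}W\subset W$, we have $F^{-q}W=W$. By Claim 3, $W\in\Pi$. As $\mu(W)>0$, this forces $W=B$.
\eclaim

\medskip Claims 2 and 4 show that $\St$ is finite.
\end{proof}

\begin{lemma}\label{unique}
Let $\mu$ be an invariant measure which is ergodic for $\s$ and has finitely many states. Let $Y$ be its
support and let $K$ be given by Corollary~\ref{quant}. There is $\delta>0$ such that
\begin{equation}\label{gibbs}
\delta K^{-n}\leq\mu(\kappa_n=w)\leq K^{-n}\qquad\text{for all $n\geq0$ and $w\in\kappa_n(Y)$}.
\end{equation}
Two such measures with the same support are equal.
\end{lemma}
\begin{proof}
By Corollary~\ref{quant} and the injectivity of $\kappa_n$ on the fibers of $F^n$,
$$\mu(\kappa_n=w)=K^{-n}\,\mu\{y:\theta_n(y)(w)>0\}.$$
The left side is positive when $w\in\kappa_n(Y)$, and the set on the right is a union of sets $\{Z=z\}$. So
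(\ref{gibbs}) holds with $\delta$ the smallest mass of a state.

Summing over $w$ gives $K^n\leq|\kappa_n(Y)|\leq K^n/\delta$, so $K$ depends only on $Y$. If $\mu'$ is a
second such measure with support $Y$, then $\delta\mu'\leq\mu$ on all the sets $\{\kappa_n=w\}$, hence on all
Borel sets. Since both measures are ergodic for $\s$, they are equal.
\end{proof}

\begin{theorem}\label{main}
Let $F$ be a positively expansive CA on a subshift and let $\mu$ be an ergodic invariant measure. The
following are equivalent:
\begin{enumerate}
\item $\mu$ is a Parry cycle;
\item $H_n(\mu)-n\,h_\mu(\s)$ is bounded;
\item $\Ca_m$ has an atom for some $m\geq0$;
\item $\Pa_0\cap\Fa_m$ has an atom for some $m\geq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The quantity $H_n(\mu)-n\,h_\mu(\s)$ is the mutual information $I(x_{[1,n]};\La_0)$.

$(1)\Rightarrow(2)$ A Parry cycle is a letter-to-letter image of a finite stationary Markov chain
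$(\xi_i)$. For any such image, $I(x_{[1,n]};\La_0)\leq H(\xi_0)$.

$(2)\Rightarrow(3)$ Every finite partition $\mathcal Q\subset\Ca_1$ satisfies
$$H(\mathcal Q)=\lim_nI(x_{[1,n]};\mathcal Q)\leq\sup_nI(x_{[1,n]};\La_0).$$
A sigma-algebra without atoms contains finite partitions of arbitrarily large entropy. So $\Ca_1$ has an
atom.

$(3)\Rightarrow(4)$ By Proposition~\ref{past}(a), $\Pa_0\cap\Fa_0$ is contained in the sigma-algebra
generated by $Z^0$. This one is finite by Proposition~\ref{finite}.

$(4)\Rightarrow(3)$ Put $k=m+t_0$. By stationarity $\Pa_{t_0}\cap\Fa_k$ has an atom, and so does each of its
sub-sigma-algebras. By Proposition~\ref{past}(c), one of them is a copy of $\Ca_{rk}$.

$(3)\Rightarrow(1)$ By Proposition~\ref{finite} and Theorem~\ref{markov}, $(Z_i)$ is a finite stationary
Markov chain. It is a finite mixture of irreducible chains. So $\mu$ has finitely many $\s$-ergodic
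components, and each is a letter-to-letter image of a finite irreducible Markov chain. The map $F$ sends
$\s$-ergodic measures to $\s$-ergodic measures. By uniqueness of the ergodic decomposition, it permutes the
components of $\mu$ and preserves their weights. Since $\mu$ is ergodic, the permutation is a single cycle,
say of length $\ell$.

Let $\nu$ be a component and let $Y$ be its support. Then $Y$ is an irreducible sofic shift, $F(Y)$ is the
support of $F\nu$, and $F^\ell(Y)=Y$. Since $F^\ell$ preserves entropy, $F^\ell\lambda_Y=\lambda_Y$. Both
$\nu$ and $\lambda_Y$ are ergodic for $\s$ and are images of finite Markov chains. By the first two steps
of this proof, they satisfy (2) and (3). We apply Proposition~\ref{finite} and Lemma~\ref{unique} to the
positively expansive CA $F^\ell$, and obtain $\nu=\lambda_Y$. This holds for every component, so $\mu$ is a
Parry cycle.
\end{proof}

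The next proof adapts to measures the dimension group argument of Boyle and Maass \cite{BM}. See also
Nasu \cite{Na} for related results on shifts of finite type.

\begin{theorem}\label{findep}
Suppose that $\mu$ satisfies the conditions of Theorem~\ref{main} and is totally ergodic. Then $\mu$ and its
trace are finitely dependent, and $h_\mu(\s)$ and $h_\mu(F)$ are logarithms of integers.
\end{theorem}
\begin{proof}
The assertion on $h_\mu(F)$ is in Corollary~\ref{quant}. The set $\St$ of states is finite and $\s$
permutes the atoms of $\Pi$, so $\Pi$ is trivial by total ergodicity. The decreasing sequence of finite
algebras $(\Ca_m)_{m\geq0}$ is therefore eventually trivial. Let
$$\mathcal D=\bigcup_{j\geq0}L^\infty(\Ca_{-j}).$$
By Theorem~\ref{markov}, this is the space of functions of finitely many $Z_i$. By Lemma~\ref{apart},
$\T\mathcal D\subset\mathcal D$, and for each $f\in\mathcal D$ the function $\T^nf$ is constant when $n$ is
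large. In particular $Z^0$ is independent of $x^n$ for large $n$. By Proposition~\ref{past}(a), $\Pa_0$ is
then independent of $\Fa_n$. So the trace is finitely dependent.

Put $\Oa_m=\La_{-m}\vee\Ra_m$, and let $\mathcal N$ be the subspace of those $f\in\mathcal D$ such that
$\E(f\mid\Oa_m)=0$ for all large $m$.

\Claim{$\mathcal D/\mathcal N$ has finite dimension, and $\T$ induces a surjective endomorphism of it.}
Take $|\St|^2+1$ elements of $\mathcal D$. For some $j$ they are all functions of $Z_{-j},\dots,Z_j$. Some
nontrivial linear combination $f$ of them satisfies $\E(f\mid Z_{-j},Z_j)=0$. By the Markov property,
$\E(f\mid(Z_i)_{|i|\geq j})=0$, so $f\in\mathcal N$. Hence $\dim\mathcal D/\mathcal N\leq|\St|^2$.

Next, $F^{-1}\Oa_{m+r}\subset\Oa_m$. If $\E(f\mid\Oa_m)=0$ and $g\in L^\infty(\Oa_{m+r})$, then
$\int\T f\cdot g\,d\mu=\int f\cdot(g\circ F)\,d\mu=0$. So $\T\mathcal N\subset\mathcal N$. Finally, if
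$f\in\mathcal D$ then $f\circ F\in\mathcal D$ by (\ref{incl}), and $\T(f\circ F)=f$.
\eclaim

\medskip A large power of $\T$ sends a basis of $\mathcal D/\mathcal N$ to classes of constants, and this
power is surjective. So every $f\in\mathcal D$ is a constant modulo $\mathcal N$. Applied to the indicators
of the sets $\{Z=z\}$, this shows that $Z$ is independent of $\Ra_m$ for some $m\geq0$. For $E\in\La_\rho$
and $E'\in\Ra_m$, the Markov property now gives
$$\mu(E\cap E')=\int\mu(E\mid Z)\,\mu(E'\mid Z)\,d\mu=\mu(E)\mu(E').$$
So $\mu$ is finitely dependent.

It remains to compute $h_\mu(\s)$. As $\mu$ is ergodic for $\s$, it is the Parry measure of its support $Y$.
Let $P$ be the transition matrix of the irreducible chain $(Z_i)$. Let $M$ be the zero-one matrix with the
same nonzero entries, $\Sigma$ the shift of finite type defined by $M$, and $\beta$ the spectral radius of
$M$. The shift $Y$ is a factor of $\Sigma$. By (\ref{resolve}), a path in $\Sigma$ is determined by its
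first state and by the letters read along it. So $\log\beta=h_{\rm top}(\Sigma)=h_{\rm top}(Y)=h_\mu(\s)$.
The law of $(Z_i)$ is thus the measure of maximal entropy of $\Sigma$, and $P$ is conjugate to $M/\beta$ by
a diagonal matrix \cite{Pa}. By finite dependence, some power of $P$ has rank one. Hence
$\operatorname{tr}P=1$, and $\beta=\operatorname{tr}M$ is an integer.
\end{proof}

\section{Comments on the assumptions}

\subsection{The class of CA}

A bipermutative CA with neighborhood $[a,b]$ is positively expansive when $a<0<b$. If $F$ is any nontrivial
bipermutative CA, then $\s^{-a-b}F^2$ is bipermutative with neighborhood $[a-b,b-a]$. So all these CA are
covered by the next statement.

\begin{prop}\label{direction}
Let $F$ be a CA such that $G=\s^jF^n$ is positively expansive for some $j\in\Z$ and $n\geq1$. Then
conditions (1), (2) and (3) of Theorem~\ref{main} are equivalent for every ergodic invariant measure $\mu$.
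If they hold and $\mu$ is totally ergodic, then $\mu$ is finitely dependent and $h_\mu(\s)$ is the logarithm
of an integer.
\end{prop}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ did not use expansivity. Assume (3). The measure $\mu$
has at most $n$ ergodic components for $(G,\s)$, and $F$ permutes them cyclically. They are the
normalized restrictions of $\mu$ to $\s$-invariant sets, which belong to every $\Ca_m$. So one of them
satisfies (3), and is a Parry cycle for $G$. Since $G$ preserves entropy, so does $F$, and $F$ maps Parry
measures to Parry measures. This gives (1). The last assertion is Theorem~\ref{findep} for $G$.
\end{proof}

Positive expansivity is much more flexible than bipermutativity.

\begin{ex}
Let $G$ be any invertible CA on $\az$ such that $G$ and $G^{-1}$ have radius at most $s$. Let $B$ be
bipermutative with neighborhood $[-n,n]$, where $n>s$. Then $F=B\circ G$ is positively expansive with
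$e=2n+2s$. Indeed, suppose that $x$ and $x'$ agree on $[-e,j)$ and differ at $j>e$. The first positive site
$j'$ where $Gx$ and $Gx'$ differ lies in $[j-s,j+s]$. So $Fx$ and $Fx'$ differ at $j'-n$, and $0<j'-n<j$.
Thus the first difference on the right moves left until it enters $[-e,e]$. The left side is symmetric.
\end{ex}

\subsection{Total ergodicity}

Cycles of length greater than one do occur, and so do sofic shifts which are not of finite type.

\begin{ex}
Let $F=\mathrm{Id}+\s$ on $(\Z/2\Z)^{\Z}$. Let $Y$ be the set of configurations in which every finite
maximal run of equal letters has even length. This is an irreducible sofic shift which is not of finite
type. Its image $F(Y)$ consists of the configurations which vanish on all even sites or on all odd sites,
and $F^2(Y)=Y$. The Parry cycle $\frac12(\lambda_Y+\lambda_{F(Y)})$ is the exceptional measure given in
\cite[Section~4.2]{Sa}. Its entropy is $\frac12\log2$, so total ergodicity cannot be omitted from
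Proposition~\ref{direction}. The measure $\lambda_Y$ and the CA $\s^{-1}F^2$ show the same for
Theorem~\ref{findep}.
\end{ex}

\subsection{Weak dependence}\label{weak}

Condition (3) holds for $\alpha$-mixing measures, hence for weak Bernoulli measures. It holds for
letter-to-letter images of stationary Markov chains with a finite or countable state space, since an event
of $\Ca_0$ then depends only on the state at the origin. The support of the measure plays no role.

Some condition beyond ergodicity and positive entropy is necessary. There are only countably many Parry
cycles, whereas Einsiedler \cite{Ei04} constructs uncountably many ergodic invariant measures of positive
entropy for $\mathrm{Id}+\s$.

By \cite{RS}, $\Pi$ is the Pinsker algebra of $\s$. So completely positive entropy, the assumption of
Lyons \cite{Ly}, says that the intersection of the $\Ca_m$ is trivial. For such a measure,
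Theorem~\ref{main} says that it is a Parry measure exactly when some $\Ca_m$ is already trivial. We have not
been able to decide whether this always happens, even for bipermutative CA. The results of Section 2 hold
without any such assumption.

\section{Applications to the uniform measure and to subshifts}

\subsection{Characterizations of the uniform measure}

\begin{cor}\label{uniform}
Let $F$ be a positively expansive or nontrivial bipermutative CA on $\az$. Let $\mu$ be an ergodic invariant
measure with $\alpha_\mu(m)<1/4$ for some $m\geq0$. Assume one of the following:
\begin{enumerate}
\item $\mu$ has full support;
\item $\mu$ is totally ergodic and $h_\mu(\s)>\log(|\A|-1)$.
\end{enumerate}
Then $\mu=\lambda$. In particular, if $|\A|=2$, then $\lambda$ is the only $\alpha$-mixing invariant measure
of positive entropy.
\end{cor}
\begin{proof}
By Proposition~\ref{direction}, $\mu$ is a Parry cycle. In the first case, one of the shifts $F^j(Y)$
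contains a point with a dense $\s$-orbit, so it is $\az$. As all the $F^j(Y)$ have the same entropy,
$h_\mu(\s)=\log|\A|$. In the second case the same equality holds because $h_\mu(\s)$ is the logarithm of an
integer. It implies $\mu=\lambda$.
\end{proof}

A measure on $\az$ has {\em finite energy} if every permutation of the letters at a single site preserves
its null sets. All Gibbs measures have this property, so the next result extends Theorem~\ref{KT}. It needs
neither ergodicity nor any regularity of the conditional probabilities.

\begin{theorem}\label{energy}
For a positively expansive CA on $\az$, the only invariant measure with finite energy is $\lambda$.
\end{theorem}
\begin{proof}
The measure $\lambda$ is a Parry cycle. By Proposition~\ref{finite} it satisfies (\ref{gibbs}), with some
constants $K$ and $\delta$. So the fibers of $F^N$ have at most $K^N/\delta$ points.

Let $\mu$ be invariant with finite energy, and let $E\in\Ca_1$. For each site, $E$ has a version which does
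not depend on that site. So $E$ is invariant, modulo null sets, under permutations of the letters at
finitely many sites. Take a version which depends only on $x_{(-\infty,-1]}$, and intersect its images under
the permutations at the sites of $(-m,-1]$. This shows that $E\in\La_{-m}$. Likewise $E\in\Ra_m$. Thus
$\Ca_1=\Pi$. The same invariance shows that a set of $\Pi$ of positive measure meets every cylinder in a set
of positive measure.

Let $w\in\kappa_n(\az)$, let $n_1=(1+2\rho)\tau$ and let $N=n+n_1$. By Lemmas~\ref{invprinc}
and~\ref{apart}, the function
$$g=\T^N\mathbf 1_{\{\kappa_n=w\}}=\T^{n_1}\big(\theta_n(\cdot)(w)\big)$$
is $\Ca_1$-measurable. So $F^{-N}\{g=0\}$ belongs to $\Pi$. It meets $\{\kappa_n=w\}$ in a null set, hence it
is null, and $g>0$ almost everywhere. By Corollary~\ref{quant}, $g\geq\delta K^{-N}$ almost everywhere.
Integrating, we get $\mu(\kappa_n=w)\geq\delta K^{-n_1}\lambda(\kappa_n=w)$. Therefore
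$\mu\geq\delta K^{-n_1}\lambda$.

Let $\Gamma$ be the set of points which are generic for $\lambda$ under $\s$. It is invariant under $\s$
and under finite changes, and the restriction of $\mu$ to $\Gamma$ is $\mu(\Gamma)\lambda$. If
$\mu(\Gamma)<1$, then $\mu(\,\cdot\mid\Gamma^c)$ is invariant, has finite energy and is singular to
$\lambda$. This contradicts the inequality just proved. So $\mu=\lambda$.
\end{proof}

\subsection{Invariant subshifts}

A subshift $X$ has {\em specification} if there is $g\geq0$ such that, for any two words $u$ and $v$ of
$X$, some word $uwv$ with $|w|=g$ occurs in $X$. By Bowen's theorem \cite{Bow}, such a subshift has a unique
measure of maximal entropy, and this measure has support $X$.

\begin{cor}
A subshift with specification which admits a positively expansive CA is sofic, and its entropy is the
logarithm of an integer. In particular, for a positively expansive CA on $\{0,1\}^{\Z}$, an invariant
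subshift with specification is a single point or the full shift.
\end{cor}
\begin{proof}
Let $\mu$ be the measure of maximal entropy of $X$ and let $h$ be its entropy. It is invariant because $F$
preserves entropy. It is totally ergodic, by uniqueness applied to the powers of $\s$. The number $N_n$ of
words of length $n$ in $X$ satisfies $N_{k(n+g)}\geq N_n^k$, so $H_n(\mu)\leq\log N_n\leq(n+g)h$. Thus
Theorems~\ref{main} and~\ref{findep} apply. On two letters, either $h=\log2$ and $X$ is the full shift, or
$h=0$ and $N_n=1$ for all $n$.
\end{proof}

\section{Measure rigidity for one-sided expansive CA}

Let $S$ be the shift on $\an$. An invertible one-sided CA is a homeomorphism $G$ of $\an$ which commutes
with $S$. It is {\em expansive} if, for some $a\geq0$, the map
$$\pi(u)=\big(G^i(u)_{[0,a]}\big)_{i\in\Z}$$
is injective. These CA were studied in \cite{BM,Na}, and Sablik \cite[Section~6]{Sa} proved measure rigidity
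for certain affine ones on $p^2$ letters. Condition (4) of Theorem~\ref{main} lets us treat all of them. We
identify an $S$-invariant measure with its two-sided stationary extension $(u_t)_{t\in\Z}$.

\begin{theorem}
Let $G$ be an expansive invertible CA on $\an$. Let $\nu$ be an $\alpha$-mixing measure which is invariant
under $G$ and $S$. Then $\nu$ is the Parry measure of an irreducible sofic shift, it is finitely dependent,
and $h_\nu(S)$ is the logarithm of an integer. If $\nu$ has full support, it is the uniform Bernoulli
measure.
\end{theorem}
\begin{proof}
We exchange space and time, as in \cite{BM,Sa}. The set $X=\pi(\an)$ is a subshift, and $\pi$ conjugates
$G$ to $\s$ and $S$ to a CA $F$ on $X$. This CA is positively expansive, since $F^t(\pi u)_0=u_{[t,t+a]}$.
The measure $\mu=\pi\nu$ is invariant, and it is mixing for $F$. By continuity of $\pi$, there is $b$ such
that the letter $c_t$ of the trace is a function of $u_{[t,t+b]}$. Conversely, $c_t$ determines $u_t$.

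So the trace is $\alpha$-mixing, and condition (4) of Theorem~\ref{main} holds. By
Proposition~\ref{finite}, $\mu$ has finitely many states. The atoms of $\Pi$ are permuted by the mixing map
$F$, so $\Pi$ is trivial and $\mu$ is totally ergodic. By Theorem~\ref{findep}, $\nu$ is finitely dependent
and $h_\nu(S)=h_\mu(F)=\log K$ for an integer $K$.

Let $V$ be the support of $\nu$. By Proposition~\ref{past}(a), $(u_t)_{t<0}$ and $(u_t)_{t\geq0}$ are
conditionally independent given $Z^0$. So the set of words which can precede a word $v$ in $V$ depends only
on the set of states $z$ for which $\{Z^0=z,\ u_{[0,|v|)}=v\}$ has positive probability. There are thus
finitely many predecessor sets, which means that $V$ is sofic \cite[Section~3.2]{LM}. It is irreducible
because $\nu$ is ergodic for $S$. By (\ref{gibbs}), $V$ has at most $K^n/\delta$ words of length $n+1$. So
$h_{\rm top}(V)\leq\log K=h_\nu(S)$, and $\nu$ is the Parry measure of $V$.
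\end{proof}

\end{document}
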